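\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\al}{\alpha}
\newcommand{\te}{\theta}
\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\vol}{\mathrm{Vol}}
\DeclareMathOperator{\mass}{mass}

\begin{document}

\title{Canonical chords between finite energy geodesic rays in big cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a big class represented by $\te$, Gupta proved that $(\E^p(X,\te),d_p)$ is Busemann convex and that its geodesic rays form a complete geodesic metric space. We determine the geodesics, or chords, that he constructs between rays. We give an extremal property, a formula for the Legendre transform, and a Dirichlet problem for the homogeneous Monge--Amp\`ere equation that produces them. This answers a question of Darvas. We then prove Darvas's conjecture that a chord between approximable rays consists of approximable rays, in every big class and for all finite energy rays.

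We also prove the converse of Busemann convexity. Although $d_1$-geodesics are far from unique, the convexity inequality holds only for the weak geodesics between potentials and for the chords between rays. These results are new in the K\"ahler setting as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The search for canonical K\"ahler metrics has led to a close study of the metric geometry of K\"ahler potentials. Darvas \cite{Dar15} identified the completions of the $L^p$ Finsler metrics with the finite energy spaces $\E^p$. These spaces are Busemann convex, by Berman--Darvas--Lu \cite{BDL17} for $p=1$ and by Chen--Cheng \cite{CC18} in general. Darvas--Lu \cite{DL20} used this to make the geodesic rays into a complete geodesic metric space.

Gupta \cite{Gup25,Gup24} extended this theory to a big class $\{\te\}$ on a compact K\"ahler manifold $X$ of dimension $n$. Write $M_\al(x,y)$ for the point at time $\al$ on the weak geodesic from $x$ to $y$ in $\E^p=\E^p(X,\te)$. He proved that for $d=d_p$, $p\ge1$,
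\begin{equation}\label{eq:bus}
d(M_\al(x,y),M_\al(x',y'))\le(1-\al)\,d(x,x')+\al\, d(y,y').
\end{equation}
Let $\cR^p$ be the space of geodesic rays in $\E^p$ that start at $V_\te$, with the chordal metric $d_p^c(u,v)=\lim_{t\to\infty}d_p(u_t,v_t)/t$. Gupta showed that $\cR^p$ is complete, and he joined any two rays by a $d_p^c$-geodesic, obtained as a limit. We call this geodesic the \emph{chord} and denote it by $\al\mapsto M_\al(u,v)$ too. Throughout, $0<\al<1$.

The limit gives little information about the chord, even in a K\"ahler class. In his survey \cite[Section 4]{Dar26}, Darvas asks for a canonical description: does the chord, or its Legendre transform, have an extremal property, and does it solve an equation? Our first two theorems answer this. For $c\in\R$ let $u+c$ be the ray $\{u_t+ct\}_t$. Let $u\wedge v$ be the largest ray below $u$ and $v$, and put $\hat u_\tau=\inf_{t>0}(u_t-t\tau)$. The envelopes $P(\cdot,\cdot)$ and $P[\cdot]$ are recalled in Section~\ref{sec:prelim}.

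\begin{thm}\label{thm:extremal}
Let $u,v\in\cR^1$. Then $m=M_\al(u,v)$ is the least ray that lies above all the rays
\[
(u+\al\sigma)\wedge(v-(1-\al)\sigma),\qquad \sigma\in\R.
\]
Put
\begin{equation}\label{eq:chi}
\chi_\tau=\big(\sup\{P(\hat u_a,\hat v_b):(1-\al)a+\al b=\tau\}\big)^*,\qquad \tau^+=\sup\{\tau:\chi_\tau\not\equiv-\infty\}.
\end{equation}
Then $\hat m_\tau=P[\chi_\tau]$ for $\tau<\tau^+$, and $\hat m_\tau\equiv-\infty$ for $\tau>\tau^+$.
\end{thm}

For potentials in place of rays, the first assertion is a known consequence of Kiselman's minimum principle \cite{Dar17,DR16}. Formula \eqref{eq:chi} is the analogue of the geodesic between two filtrations of a section ring \cite{BLXZ23,Reb22}, with intersections of linear series replaced by rooftop envelopes.

Let $Q=(0,\infty)^2$. A \emph{subsolution} with boundary data $u,v$ is a family $\{W_{s,t}\}_{(s,t)\in Q}$ such that $(\zeta_1,\zeta_2,x)\mapsto W_{\operatorname{Re}\zeta_1,\operatorname{Re}\zeta_2}(x)$ is $\pi^*\te$-psh, where $\pi$ is the projection to $X$, and
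\[
\limsup_{t\to0}W_{s,t}\le u_s,\qquad \limsup_{s\to0}W_{s,t}\le v_t .
\]

\begin{thm}\label{thm:dirichlet}
For $u,v\in\cR^1$ there is a largest subsolution $U$. It attains the boundary data in $d_1$, and $(\pi^*\te+dd^cU)^{n+2}=0$ on every open set where $U$ is locally bounded. The chord is its boundary at infinity:
\[
\lim_{T\to\infty}\frac1T\,d_1\big(U_{(1-\al)T,\al T},\,M_\al(u,v)_T\big)=0.
\]
\end{thm}

\subsection{Approximable rays}
The rays that matter for K-stability are the \emph{approximable} ones, whose Legendre transforms are $\cI$-model potentials \cite{BBJ21,DX22,DXZ23}. Let $\cR^p_\cI\subset\cR^p$ be the set of these rays. Darvas conjectured, for bounded rays in a K\"ahler class, that a chord with approximable endpoints consists of approximable rays \cite[Section 4]{Dar26}. He points out that \cite{BLXZ23,Fin25,Reb22} provide tools in the projective setting, while the transcendental case has remained largely unexplored. We prove the conjecture in every big class, without boundedness.

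\begin{thm}\label{thm:approx}
Let $p\ge1$. If $u,v\in\cR^p_\cI$, then $M_\al(u,v)\in\cR^p_\cI$. Moreover $\cR^p_\cI$ is closed in $\cR^p$. Hence $(\cR^p_\cI,d_p^c)$ is a complete geodesic metric space satisfying \eqref{eq:bus}.
\end{thm}

For $p=1$ it is essential to use the chord. Already on $\mathbb P^1$ there are bounded rays that are not approximable \cite[Example 6.10]{BBJ21}. Such a ray lies between the approximable rays $\{-Ct\}_t$ and $\{Ct\}_t$ for large $C$, and therefore on a $d_1^c$-geodesic joining them.

\subsection{The converse of Busemann convexity}
Our last theorem turns \eqref{eq:bus} into a characterization. Only the case $x'=y'$ of the inequality is needed.

\begin{thm}\label{thm:converse}
Let $p\ge1$, and let $(\Lambda,d)$ be one of $(\E^p,d_p)$, $(\cR^p,d_p^c)$, $(\cR^p_\cI,d_p^c)$. For $x,y,m\in\Lambda$ we have $m=M_\al(x,y)$ if and only if
\begin{equation}\label{eq:straight}
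d(m,w)\le(1-\al)\,d(x,w)+\al\,d(y,w)\qquad\text{for all }w\in\Lambda .
\end{equation}
\end{thm}

Thus no other choice of geodesics in these spaces satisfies \eqref{eq:bus}, and every surjective isometry between two such spaces preserves $M_\al$. For $p>1$ the theorem follows quickly from uniform convexity, so its content is the case $p=1$. Uniqueness of this kind holds in normed spaces \cite{GM81}, but it can fail for their convex subsets \cite{BM19}; see also \cite{DeL15}. Our proof rests on the fact that the contact sets of singularity types approximate every Borel set in measure (Lemma~\ref{lem:contact}).

\subsection*{Organization}
Section~\ref{sec:prelim} collects the background. Theorems~\ref{thm:extremal}, \ref{thm:dirichlet}, \ref{thm:approx} and \ref{thm:converse} are proved in Sections~\ref{sec:extremal}, \ref{sec:dirichlet}, \ref{sec:approx} and \ref{sec:converse} respectively.

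\section{Preliminaries}\label{sec:prelim}

\subsection{Pluripotential theory}
We assume that $X$ is connected and use the non-pluripolar products of \cite{BEGZ10}. Put $\mass\phi=\int_X\te_\phi^n$, with $\mass(-\infty)=0$. We write $P(h)$ for the largest $\te$-psh function below an usc function $h$, or $-\infty$ if there is none. We set $P(\phi,\psi)=P(\min(\phi,\psi))$, $V_\te=P(0)$ and $\vol=\mass V_\te$. For continuous $f$ let
\[
P[\phi](f)=\Big(\lim_{C\to\infty}P(\phi+C,f)\Big)^*,\qquad P[\phi]=P[\phi](0).
\]
A potential is \emph{model} if $P[\phi]=\phi$.

\begin{thm}\label{thm:facts}
Let $\phi,\psi,\eta\in\PSH(X,\te)$ and $f\in C^{1,\bar1}(X)$.
\begin{enumerate}
\item \cite{WN19,DDL18b} Masses, including mixed masses, do not decrease when the potentials become less singular. We have $\mass P[\phi](f)=\mass\phi$. If $\mass\phi>0$, then $P[\phi]$ is model.
\item \cite[Theorem 2.3]{DDL18b} If $\phi_j\searrow\phi$ and $W$ is open, then $\te_\phi^n(W)\le\liminf_j\te_{\phi_j}^n(W)$.
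\item \cite[Section 5]{DDL21} If $\phi,\psi\le\eta$, then $\mass\phi+\mass\psi\le\mass\eta+\mass P(\phi,\psi)$.
\item \cite{DNT21} If $\phi\le f$, then $\te_\phi^n=\te_f^n$ on $\{\phi=f\}$. For any $\phi$, the measure $\te^n_{P[\phi](f)}$ is carried by the contact set $C_f(\phi):=\{P[\phi](f)=f\}$.
\end{enumerate}
\end{thm}

For continuous $h$ put $\mu_h=\te^n_{P(h)}$. This measure is carried by $\{P(h)=h\}$. With $C_f(-\infty)=\emptyset$, parts (1) and (4) give
\begin{equation}\label{eq:masscontact}
\mass\phi=\mu_f(C_f(\phi)).
\end{equation}

Let $I$ be the Monge--Amp\`ere energy, normalized by $I(V_\te)=0$ and $I(u+c)=I(u)+c\vol$. It is increasing, continuous along decreasing sequences, and affine along weak geodesics in $\E^1$. The complete metric $d_1$ is given by $d_1(u,v)=I(u)+I(v)-2I(P(u,v))$. See \cite{DDL18a} and \cite[Theorem 5.7]{Gup25}. The concavity of $I$ gives, for continuous $h$ and $h'$,
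\begin{equation}\label{eq:concave}
I(P(h'))-I(P(h))\le\int_X(P(h')-P(h))\,d\mu_h\le\int_X(h'-h)\,d\mu_h.
\end{equation}

\subsection{Geodesic rays and chords}
The weak geodesic is the upper envelope of the subgeodesics that lie below its endpoints. We refer to this as the comparison principle. By \eqref{eq:bus}, a $d_1$-limit of weak geodesics is a weak geodesic.

Rays are ordered pointwise, and each one satisfies $u_t\le V_\te+Ct$ for some $C$. For $u\in\cR^1$ put $I(u)=I(u_1)$, so that $I(u_t)=tI(u)$. We write $o$ both for the potential $V_\te$ and for the constant ray.

Given $u,v\in\cR^p$, let $[0,T]\ni t\mapsto\gamma^T_t$ be the weak geodesic from $V_\te$ to $M_\al(u_T,v_T)$. By \cite[Section 5]{Gup24}, $\gamma_t^T$ converges in $d_p$ as $T\to\infty$, and the chord is defined by
\begin{equation}\label{eq:chord}
M_\al(u,v)_t=\lim_{T\to\infty}\gamma^T_t .
\end{equation}
It does not depend on $p$, because $d_1\le\vol^{1-1/p}d_p$. Applying \eqref{eq:bus} twice and letting $T\to\infty$ shows that \eqref{eq:bus} also holds in $(\cR^p,d_p^c)$. Likewise the following properties pass from potentials to rays: $M_\al$ is increasing in both variables, and
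\begin{equation}\label{eq:mean}
M_\al(x+a,x+b)=x+(1-\al)a+\al b,\qquad I(M_\al(x,y))=(1-\al)I(x)+\al I(y).
\end{equation}

\subsection{Test curves}
A \emph{maximal test curve} is a family $\{\psi_\tau\}_{\tau\in\R}$ in which each $\psi_\tau$ is model or $\equiv-\infty$, with the following properties. It is pointwise concave, decreasing and usc in $\tau$. It is $\equiv-\infty$ for large $\tau$, and it increases a.e.\ to $V_\te$ as $\tau\to-\infty$.

We use the Ross--Witt Nystr\"om correspondence \cite{RWN14} in the form of \cite[Theorems 3.7 and 3.9]{DZ24}. The map $u\mapsto\hat u$ is an order-preserving bijection from geodesic rays starting at $V_\te$ to maximal test curves, with inverse $u_t=\sup_\tau(\hat u_\tau+t\tau)$. For $u\in\cR^1$ the function $\vol-\mass\hat u_\tau$ is integrable near $-\infty$, and
\begin{equation}\label{eq:energy}
I(u)-I(v)=\int_\R(\mass\hat u_\tau-\mass\hat v_\tau)\,d\tau,\qquad u,v\in\cR^1 .
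\end{equation}
Note that $\widehat{u+c}_\tau=\hat u_{\tau-c}$.

The next two lemmas are essentially known; see \cite{RWN14,DDL18a} for the first and \cite{Xia23,DXZ23} for the second. We prove them in the form we need.

\begin{lem}\label{lem:max}
Let $\chi_\tau\le0$ be $\te$-psh or $\equiv-\infty$, concave and decreasing in $\tau$. Suppose that $\chi\ge\hat r$ for some $r\in\cR^1$ and that $\tau^+=\sup\{\tau:\chi_\tau\not\equiv-\infty\}$ is finite. Then there is a least $m\in\cR^1$ with $\hat m\ge\chi$. For $\tau<\tau^+$ we have $\mass\chi_\tau>0$ and $\hat m_\tau=P[\chi_\tau]$. For $\tau>\tau^+$ we have $\hat m_\tau\equiv-\infty$.
\end{lem}

\begin{proof}
The mass of $\chi_\tau$ is positive for very negative $\tau$, and hence for all $\tau<\tau^+$ by concavity. For these $\tau$ the potentials $\psi_\tau=P[\chi_\tau]$ are model. They are concave in $\tau$, since $\la P[\phi]+(1-\la)P[\phi']\le P[\la\phi+(1-\la)\phi']$. By concavity, the decreasing limit of $\psi_{\tau'}$ as $\tau'\nearrow\tau$ equals $\psi_\tau$ almost everywhere, and hence everywhere.

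Let $\psi_{\tau^+}$ be the decreasing limit at $\tau^+$. It is model because $P[\cdot]$ is monotone. Put $\psi_\tau\equiv-\infty$ for $\tau>\tau^+$. Then $\psi$ is a maximal test curve above $\chi$. Its ray $m$ lies above $r$, so it has finite energy. Any maximal test curve above $\chi$ lies above $\psi$, by the monotonicity of $P[\cdot]$ and left continuity at $\tau^+$.
\end{proof}

\begin{lem}\label{lem:meet}
Any $u,v\in\cR^1$ have a greatest lower bound $u\wedge v\in\cR^1$. It satisfies
\[
d_1^c(u,v)=I(u)+I(v)-2I(u\wedge v),\qquad \widehat{u\wedge v}_\tau=P(\hat u_\tau,\hat v_\tau).
\]
\end{lem}

\begin{proof}
Let $z^T$ be the weak geodesic on $[0,T]$ from $V_\te$ to $P(u_T,v_T)$. By comparison, $z^T\le u,v$, and so $z^T$ decreases with $T$. Also
\[
2I(z_t^T)=t\big(I(u)+I(v)-d_1(u_T,v_T)/T\big)
\]
converges. Hence $z^T$ converges in $d_1$ to a ray $z$, and the first formula holds for $z$.

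By comparison, every subgeodesic below $u$ and $v$ lies below $z$. Thus $z=u\wedge v$. Applying this to the subgeodesic $t\mapsto P(\hat u_\tau,\hat v_\tau)+t\tau$ gives $\hat z_\tau\ge P(\hat u_\tau,\hat v_\tau)$. The reverse inequality is clear.
\end{proof}

\subsection{Order and energy}
Let $(\Lambda,d)$ be $(\E^1,d_1)$ or $(\cR^1,d_1^c)$, and write $x\wedge y=P(x,y)$ in the first case. In both cases $I(x+c)=I(x)+c\vol$ and
\begin{equation}\label{eq:d}
d(x,y)=I(x)+I(y)-2I(x\wedge y).
\end{equation}
In particular $|I(x)-I(y)|\le d(x,y)$. If $x\le y$ and $I(x)=I(y)$, then $x=y$.

\begin{lem}\label{lem:order}
Let $x,y,z,w\in\Lambda$.
\begin{enumerate}
\item If $x,y\le z$, then $I(x)+I(y)\le I(z)+I(x\wedge y)$.
\item $d(x\wedge w,y\wedge w)\le d(x,y)$.
\item $I(x\wedge(y+c))\to I(x)$ as $c\to+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the triangle inequality $d(x,y)\le d(x,z)+d(z,y)$. It gives
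\[
I(x\wedge w)-I(x\wedge y\wedge w)\le I(x)-I(x\wedge y).
\]
Adding the same inequality with $x$ and $y$ exchanged proves (2).

Since $x\le o+C$ for some $C$, part (3) is trivial when $y\ge o-C'$ for some $C'$. Such $y$ are dense in $\Lambda$; for rays this is \cite[Proposition 3.8]{DZ24}. The general case follows from (2).
\end{proof}

\section{The extremal property of chords}\label{sec:extremal}

In this section we prove Theorem~\ref{thm:extremal}, treating potentials and rays together. Fix $x,y\in\Lambda$ and put
\begin{equation}\label{eq:r}
r_\sigma=(x+\al\sigma)\wedge(y-(1-\al)\sigma)=\big(x\wedge(y-\sigma)\big)+\al\sigma .
\end{equation}

\begin{prop}\label{prop:stair}
If $m\in\Lambda$ satisfies $m\ge r_\sigma$ for all $\sigma\in\R$, then $I(m)\ge(1-\al)I(x)+\al I(y)$.
\end{prop}

\begin{proof}
The functions
\[
g(\sigma)=I(x\wedge(y-\sigma)),\qquad G(\sigma)=I(m\wedge(x+\al\sigma))
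\]
are Lipschitz by Lemma~\ref{lem:order}(2). Let $h>0$. Both $m\wedge(x+\al(\sigma-h))$ and $r_\sigma$ lie below $m\wedge(x+\al\sigma)$. Their meet lies below
\[
(x+\al(\sigma-h))\wedge(y-(1-\al)\sigma)=\big(x\wedge(y-\sigma+\al h)\big)+\al(\sigma-h).
\]
Therefore Lemma~\ref{lem:order}(1) gives
\[
G(\sigma)-G(\sigma-h)\ge g(\sigma)-g(\sigma-\al h)+\al h\vol .
\]
Thus $G'\ge\al(g'+\vol)$ almost everywhere. We integrate over $[-S,S]$ and use $G(-S)\ge I(r_{-S})=g(-S)-\al S\vol$. This yields
\[
I(m)\ge G(S)\ge(1-\al)g(-S)+\al\big(g(S)+S\vol\big)=(1-\al)I(x\wedge(y+S))+\al I((x+S)\wedge y).
\]
Now let $S\to\infty$ and apply Lemma~\ref{lem:order}(3).
\end{proof}

\begin{cor}\label{cor:lub}
$M_\al(x,y)$ is the least upper bound of $\{r_\sigma\}_{\sigma\in\R}$ in $\Lambda$.
\end{cor}

\begin{proof}
Write $M=M_\al(x,y)$. Since $x\ge r_\sigma-\al\sigma$ and $y\ge r_\sigma+(1-\al)\sigma$, monotonicity and \eqref{eq:mean} give $M\ge r_\sigma$. If $m$ is another upper bound, then so is $m\wedge M$. Proposition~\ref{prop:stair} and \eqref{eq:mean} give $I(m\wedge M)\ge I(M)$. Hence $m\wedge M=M$, that is, $m\ge M$.
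\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
The first assertion is Corollary~\ref{cor:lub} with $x=u$ and $y=v$. By Lemma~\ref{lem:meet},
\[
\widehat{r_\sigma}_{\,\tau}=P\big(\hat u_{\tau-\al\sigma},\hat v_{\tau+(1-\al)\sigma}\big).
\]
So a ray lies above every $r_\sigma$ exactly when its Legendre transform lies above $\chi$.

The map $(a,b)\mapsto P(\hat u_a,\hat v_b)$ is pointwise concave and decreasing in each variable. It is $\equiv-\infty$ when $a$ or $b$ is large. Hence $\tau^+<\infty$, and the supremum in \eqref{eq:chi} is concave and decreasing in $\tau$. Regularization preserves this, because an inequality between quasi-psh functions that holds almost everywhere holds everywhere. Finally $\chi\ge\widehat{u\wedge v}$, so Lemma~\ref{lem:max} applies.
\end{proof}

\section{The Dirichlet problem on the quadrant}\label{sec:dirichlet}

In this section we prove Theorem~\ref{thm:dirichlet}. Let $U$ be the usc regularization, in all the variables, of
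\[
\sup_{a,b\in\R}\big(P(\hat u_a,\hat v_b)+sa+tb\big).
\]
Choose $C$ such that $\hat u_\tau\equiv\hat v_\tau\equiv-\infty$ for $\tau>C$. Then
\begin{equation}\label{eq:sandwich}
(u\wedge(v-\sigma))_{s+t}+t\sigma\ \le\ U_{s,t}\ \le\ \min(u_s+Ct,\ v_t+Cs)\qquad(\sigma\in\R).
\end{equation}
The lower bound comes from the terms with $b=a+\sigma$ and Lemma~\ref{lem:meet}. The upper bound holds for each term, and its right-hand side is usc. In particular $U$ is a subsolution with values in $\E^1$.

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
Let $W$ be any subsolution. By Kiselman's minimum principle,
\[
\hat W_{a,b}=\inf_{(s,t)\in Q}(W_{s,t}-sa-tb)
\]
is $\te$-psh or $\equiv-\infty$. The boundary conditions give $\hat W_{a,b}\le P(\hat u_a,\hat v_b)$. Since $W$ is convex in $(s,t)$, we have $W_{s,t}=\sup_{a,b}(\hat W_{a,b}+sa+tb)\le U_{s,t}$. So $U$ is the largest subsolution.

By \eqref{eq:sandwich} and \eqref{eq:d},
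\[
\limsup_{t\to0}d_1(U_{s,t},u_s)\le s\big(I(u)-I(u\wedge(v-\sigma))\big).
\]
The right-hand side tends to $0$ as $\sigma\to-\infty$, by Lemma~\ref{lem:order}(3). The other boundary value is treated in the same way.

Suppose that $U$ is bounded near a small closed ball $B$. Bedford--Taylor balayage gives a $\pi^*\te$-psh function $U'\ge U$ that equals $U$ outside $B$ and has vanishing Monge--Amp\`ere measure in the interior of $B$. The regularized supremum of the imaginary translates of $U'$ equals $U$ when $(s,t)$ lies outside a compact subset of $Q$. It is therefore a subsolution, and so $U'=U$. This proves the equation.

It remains to find the asymptotics of $U^\al_T:=U_{(1-\al)T,\al T}$. Write $M=M_\al(u,v)$. For fixed $T$, the path $\al\mapsto U_T^\al$ is a subgeodesic below $u_T$ and $v_T$, so $U_T^\al\le M_\al(u_T,v_T)$. For fixed $\al$, the path $t\mapsto U^\al_t$ is a subgeodesic with $U^\al_t\le V_\te+C't$. Hence $U^\al\le\gamma^T$ on $(0,T]$, and \eqref{eq:chord} gives $U^\al\le M$.

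Let $z^T$ be the weak geodesic on $[0,T]$ from $V_\te$ to $U_T^\al$. By comparison, $U^\al\le z^T\le M$, and $z^T$ increases with $T$. So $z^T$ converges in $d_1$ to a ray $m$ with $I(m)=\lim_T I(U_T^\al)/T$. By \eqref{eq:sandwich}, $m\ge U^\al\ge r_\sigma$ for all $\sigma$. Proposition~\ref{prop:stair} gives $I(m)\ge I(M)$, and therefore
\[
\frac1T\,d_1(U^\al_T,M_T)=I(M)-\frac1TI(U^\al_T)\longrightarrow0 . \qedhere
\]
\end{proof}

\section{Convexity of the space of approximable rays}\label{sec:approx}

Let $\cI(\cdot)$ denote the multiplier ideal sheaf. Following \cite{DX22}, put
\[
P[\phi]_\cI=\big(\sup\{\psi\in\PSH(X,\te):\psi\le0,\ \cI(c\psi)\subset\cI(c\phi)\text{ for all }c>0\}\big)^*.
\]
This operator is monotone and satisfies $P[\phi]\le P[\phi]_\cI$. By \cite{DX22}, it is idempotent and preserves Lelong numbers.

A potential is \emph{$\cI$-model} if $P[\phi]_\cI=\phi$. A potential of positive mass is \emph{$\cI$-good} if $P[\phi]=P[\phi]_\cI$. Thus an $\cI$-model potential of positive mass is $\cI$-good, and $P[\phi]$ is $\cI$-model whenever $\phi$ is $\cI$-good. A ray $u$ is \emph{approximable} if every $\hat u_\tau\not\equiv-\infty$ is $\cI$-model.

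By monotonicity, the rooftop envelope of two $\cI$-model potentials is $\cI$-model or $\equiv-\infty$. The same holds for a decreasing limit of $\cI$-model potentials. In particular $\cR^1_\cI$ is stable under $\wedge$, under decreasing limits in $\cR^1$, and under adding constants.

We need one more fact. It comes from the description in \cite{DX24} of $\cI$-good singularity types as limits of analytic ones.

\begin{thm}[{\cite[Chapter 7]{Xia26}}]\label{thm:good}
A convex combination of two $\cI$-good $\te$-psh functions is $\cI$-good. So is the regularized supremum of any nonempty family of $\cI$-good $\te$-psh functions that is uniformly bounded above.
\end{thm}

It follows that the ray $m$ of Lemma~\ref{lem:max} is approximable as soon as $\chi_\tau$ is a regularized supremum of $\cI$-good potentials for each $\tau<\tau^+$. The value at $\tau^+$ is a decreasing limit, so it needs no separate check.

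\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $u,v\in\cR^p_\cI$. Each $\phi_{a,b}=P(\hat u_a,\hat v_b)$ is $\cI$-model or $\equiv-\infty$. Fix $\tau<\tau^+$, in the notation of \eqref{eq:chi}, and let $L$ be the line $(1-\al)a+\al b=\tau$. We claim that in \eqref{eq:chi} it suffices to use the $\phi_{a,b}$ of positive mass.

There is a point strictly above $L$ where $\phi_{a,b}\not\equiv-\infty$. Also $\phi_{a,a}=\widehat{u\wedge v}_a$ has positive mass for very negative $a$. By concavity there is a point $q'\in L$ with $\mass\phi_{q'}>0$. If $q\in L$ and $\phi_q\not\equiv-\infty$, then
\[
\phi_{(1-\ee)q+\ee q'}\ge(1-\ee)\phi_q+\ee\phi_{q'}.
\]
The right-hand side has positive mass and tends to $\phi_q$ almost everywhere as $\ee\to0$. This proves the claim. So $\chi_\tau$ is a regularized supremum of $\cI$-good potentials, and Theorem~\ref{thm:extremal} shows that $M_\al(u,v)$ is approximable.

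It suffices to prove closedness for $p=1$. Let $x_j\in\cR^1_\cI$ converge to $x$. After passing to a subsequence, $\sum_jd_1^c(x_j,x)<\infty$. By Lemma~\ref{lem:order}(2),
\[
d_1^c(x_k\wedge\dots\wedge x_l,\,x)\le\sum_{j\ge k}d_1^c(x_j,x).
\]
As $l\to\infty$, these meets decrease with bounded energy to a ray $y_k\in\cR^1_\cI$. The $y_k$ increase and converge to $x$, so $x$ is their least upper bound. Apply Lemma~\ref{lem:max} to $\chi_\tau=(\sup_k\widehat{y_k}_{\,\tau})^*$. For $\tau<\tau^+$ and large $k$, the potential $\widehat{y_k}_{\,\tau}$ has positive mass by concavity, so it is $\cI$-good. Hence $x$ is approximable.
\end{proof}

\section{The converse of Busemann convexity}\label{sec:converse}

In this section we prove Theorem~\ref{thm:converse}. We first construct singularity types with almost prescribed contact sets. We then use them to build the test points $w$ in \eqref{eq:straight}, first for potentials and then for rays.

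\subsection{Prescribing contact sets}
We remove Monge--Amp\`ere mass from many small balls by placing a logarithmic pole in each. The idea recalls Poletsky's approximation by multipole Green functions \cite{Pol03}.

\begin{lem}\label{lem:contact}
Let $f\in C^\infty(X)$, let $E$ be a Borel set with $\mu_f(E)>0$, and let $\ee>0$. There is an $\cI$-good $\te$-psh function $\phi\le f$ such that
\[
\mu_f(E\setminus\{\phi=f\})<\ee,\qquad \mu_f(C_f(\phi)\setminus E)<\ee .
\]
\end{lem}

\begin{proof}
Write $\mu=\mu_f$ and fix $0<\ee'<\min(\ee/4,\mu(E))$. On $K=\{P(f)=f\}$ the form $\te_f$ is semipositive. Hence $\mu$ is the restriction of $\te_f^n$ to $K\cap\Omega$, where $\Omega=\{\te_f>0\}$. Put $S=(K\cap\Omega)\setminus E$, and choose an open set $O$ with $S\subset O\subset\Omega$ and $\te_f^n(O\setminus S)<\ee'$. Fix $\delta>0$ so small that
\[
\Big(1-\Big(\frac{1-\delta}{1+\delta}\Big)^n\Big)\,\te_f^n(\Omega)<\ee'.
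\]
Up to a null set, $O$ is a disjoint union of open sets on each of which, in suitable coordinates,
\[
(1-\delta)\,dd^c|z|^2\le\te_f\le(1+\delta)\,dd^c|z|^2 .
\]
By Vitali's theorem there are finitely many Euclidean balls in these charts, with disjoint closures, whose union $G$ satisfies $\te_f^n(O\setminus G)<\ee'$.

On each of these balls $B=\{|z|<s\}$, with coordinates centered at its center, put
\[
g=(1-\delta)\Big(s^2\log\frac{|z|^2}{s^2}+s^2-|z|^2\Big),
\]
and let $g=0$ outside $G$. For small $\rho>0$, define $g_\rho$ by replacing $\log|z|^2$ with $\log\rho^2+|z|^2/\rho^2-1$ on the cores $\{|z|<\rho\}$. Then $g_\rho\in C^{1,1}(X)$, and $g_\rho\searrow g$ as $\rho\searrow0$. On $G$ we have $g_\rho<0$ and $\te_{f+g_\rho}\ge0$.

By Stokes' theorem, $\te^n_{f+g_\rho}(B)=\te_f^n(B)$. On the core of $B$ we have $\te_{f+g_\rho}\ge(1-\delta)s^2\rho^{-2}dd^c|z|^2$. So the core carries mass at least $(\frac{1-\delta}{1+\delta})^n\te_f^n(B)$, and
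\begin{equation}\label{eq:annuli}
\te^n_{f+g_\rho}(G\setminus\text{cores})<\ee'.
\end{equation}

Let $\phi_\rho=P(f+g_\rho)$. Its Monge--Amp\`ere measure has total mass $\vol$ and is the restriction of $\te^n_{f+g_\rho}$ to $\{\phi_\rho=f+g_\rho\}$. At most $\te_f^n(G)$ of this mass lies in $G$. Therefore
\[
\mu(\{\phi_\rho=f\})\ge\vol-\te_f^n(G)\ge\mu(E)-\ee'.
\]
As $\rho\searrow0$, the functions $\phi_\rho$ decrease to $\phi=P(f+g)$, and these sets decrease to $D=\{\phi=f\}$. Thus $\mu(D)\ge\mu(E)-\ee'>0$. In particular $\phi$ is $\te$-psh, and it has positive mass by Theorem~\ref{thm:facts}(4). Since $D$ does not meet $G$, we have $\mu(D\setminus E)\le\mu(S\setminus G)<\ee'$. Hence
\begin{equation}\label{eq:DE}
\mu(D\cap E)\ge\mu(E)-2\ee'.
\end{equation}

Now apply Theorem~\ref{thm:facts}(2) on the complement of the closed cores of a fixed radius, and then shrink that radius to $0$. By \eqref{eq:annuli} and \eqref{eq:masscontact},
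\[
\mu(C_f(\phi))=\mass\phi\le\mu(X\setminus G)+\ee'\le\mu(E)+2\ee'.
\]
As $D\subset C_f(\phi)$, this and \eqref{eq:DE} give both estimates.

Finally, the Lelong numbers of $P[\phi]_\cI$ at the centers are at least those of $g$. Hence $P[\phi]_\cI\le f+g+C$ for some $C$, and so $P[\phi]_\cI\le\phi+C$. Thus $P[\phi]_\cI=P[\phi]$.
\end{proof}

\subsection{Separating potentials}
Fix $\sigma\in\R$. Put $c_0=-\al\sigma$ and $c_1=(1-\al)\sigma$, so that $(1-\al)c_0+\al c_1=0$. For $m,r\in\Lambda$, where $\Lambda$ is $\E^1$ or $\cR^1$, define
\[
\Delta(m,r)=\inf_{w\in\Lambda}\Big(I(m\wedge w)-(1-\al)I((r+c_0)\wedge w)-\al I((r+c_1)\wedge w)\Big).
\]
This function is increasing in $m$ and decreasing in $r$. It is $1$-Lipschitz in $r$ by Lemma~\ref{lem:order}(2).

\begin{prop}\label{prop:sepE}
If $m,r\in\E^1$ and $\Delta(m,r)\ge0$, then $r\le m$.
\end{prop}

\begin{proof}
First we show that for smooth $f$ and $g$,
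\begin{equation}\label{eq:smoothsep}
\Delta(P(g),P(f))\le-\int_X(f-g)_+\,d\mu_f .
\end{equation}
Put $E=\{g<f\}$. If $\mu_f(E)=0$, take $w=V_\te-C$ with $C$ large. Otherwise let $\phi$ be given by Lemma~\ref{lem:contact}, and choose smooth functions $k_j\searrow\phi+|\sigma|$. For $c\in\{c_0,c_1\}$ put
\[
h_j=\min(f+c,k_j),\qquad D_j=\{P(h_j)=f+c\}.
\]
The decreasing limit of $P(h_j)-c$ lies between $\phi$ and $P[\phi](f)$. So the sets $D_j$ decrease to a set between $\{\phi=f\}$ and $C_f(\phi)$. Fix $j$ so large that $\mu_f(D_j\triangle E)<3\ee$ for both values of $c$, and take $w=P(k_j)$. By \eqref{eq:concave},
\[
I(P(g)\wedge w)-I((P(f)+c)\wedge w)\le\int_X\big(\min(g,k_j)-h_j\big)\,d\mu_{h_j}.
\]
The measure $\mu_{h_j}$ is carried by $D_j\cup\{h_j=k_j\}$. The integrand is at most $0$ where $h_j=k_j$. On $D_j$ it is at most $g-f-c$, and there $\mu_{h_j}=\te_f^n=\mu_f$ by Theorem~\ref{thm:facts}(4). So the integral is at most
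\[
\int_E(g-f)\,d\mu_f-c\,\mu_f(E)+3\ee\big(\sup|g-f|+|\sigma|\big).
\]
Averaging over $c_0,c_1$ with weights $1-\al,\al$ and letting $\ee\to0$ proves \eqref{eq:smoothsep}.

Now choose smooth functions $g_j\searrow m$ and $l_j\searrow r$. Put $e_j=\frac12(l_j+\min(l_j,g_j))$, and take smooth $f_j$ with $e_j-1/j\le f_j\le e_j$. Since $P(g_j)\ge m$ and $P(f_j)\le P(l_j)$,
\[
\Delta(P(g_j),P(f_j))\ge\Delta(m,P(l_j))\ge-d_1(P(l_j),r)\longrightarrow0.
\]
So \eqref{eq:smoothsep} gives $\int_X(f_j-g_j)_+\,d\mu_{f_j}\to0$. We have $l_j-e_j=(e_j-g_j)_+$, and hence $l_j-f_j\le(f_j-g_j)_++2/j$. By \eqref{eq:concave},
\[
0\le I(P(l_j))-I(P(e_j))\le I(P(l_j))-I(P(f_j))\le\int_X(l_j-f_j)\,d\mu_{f_j}\longrightarrow0.
\]
The $P(e_j)$ decrease to a potential $r'$ with $P(r,m)\le r'\le\frac12(r+\min(r,m))\le r$. We have just shown that $I(r')=I(r)$. Hence $r'=r$, which forces $r\le m$.
\end{proof}

\subsection{Separating rays}

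\begin{prop}\label{prop:sepR}
If $m,r\in\cR^1$ and $r\not\le m$, then $\Delta(m,r)<0$. If $r$ is approximable, this remains true when the infimum is taken over approximable $w$ only.
\end{prop}

\begin{proof}
We have $I(r\wedge m)<I(r)$, so $I(r\wedge(m+\delta))<I(r)$ for some $\delta>0$. By \eqref{eq:energy} and Lemma~\ref{lem:meet}, there is a $\tau$ such that $\psi=P(\hat r_\tau,\hat m_{\tau-\delta})$ satisfies
\[
\kappa:=\mass\hat r_\tau-\mass\psi>0 .
\]
Let $0<\ee<\kappa$. Apply Lemma~\ref{lem:contact} with $f=0$ and $E=X\setminus C_0(\psi)$, and replace the resulting potential by its model envelope. By \eqref{eq:masscontact}, this gives an $\cI$-model potential $\phi_0$ with
\[
\mass\phi_0\ge\vol-\mass\psi-\ee,\qquad \mu_0\big(C_0(\phi_0)\cap C_0(\psi)\big)<\ee .
\]
Put $\phi=P(\phi_0,\hat r_\tau)$. Then
\begin{equation}\label{eq:phi}
\phi\le\hat r_\tau,\qquad \mass\phi\ge\kappa-\ee,\qquad \mass P(\phi,\hat m_{\tau-\delta})<\ee .
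\end{equation}
The second inequality is Theorem~\ref{thm:facts}(3). The third follows from \eqref{eq:masscontact}, because $P(\phi,\hat m_{\tau-\delta})=P(\phi_0,\psi)$ has its contact set inside $C_0(\phi_0)\cap C_0(\psi)$.

Let $A=\tau+|\sigma|$ and $T>0$. For $s\le A$ define
\[
\chi_s=(1-\la)\phi+\la V_\te,\qquad \la=\min\{1,(A-s)/T\},
\]
and let $\chi_s\equiv-\infty$ for $s>A$. Let $w$ be the ray that Lemma~\ref{lem:max} associates with $\chi$; it depends on $T$. If $r$ is approximable, then $\phi$ is $\cI$-model, and $w$ is approximable by Theorem~\ref{thm:good}. For fixed $s<A$ we have $\hat w_s\ge\phi$. Moreover, by multilinearity, $\mass\hat w_s=\mass\chi_s\to\mass\phi$ as $T\to\infty$.

For $c\in\{c_0,c_1\}$, formula \eqref{eq:energy} and Lemma~\ref{lem:meet} give
\[
I(m\wedge w)-I((r+c)\wedge w)=\int_{-\infty}^A\big(\mass P(\hat m_s,\hat w_s)-\mass P(\hat r_{s-c},\hat w_s)\big)\,ds .
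\]
By Theorem~\ref{thm:facts}(3), the integrand is at most $\vol-\mass\hat r_{s-c}$, which is integrable and independent of $T$. The same inequality, applied to $P(\hat m_s,\hat w_s)\le\hat w_s$ and $\phi\le\hat w_s$, gives
\[
\mass P(\hat m_s,\hat w_s)\le\mass P(\hat m_s,\phi)+\mass\hat w_s-\mass\phi .
\]
Hence, by \eqref{eq:phi}, the upper limit of the integrand as $T\to\infty$ is at most
\[
\mass P(\hat m_s,\phi)-\mass P(\hat r_{s-c},\phi)\le\big(\mathbf 1_{\{s\le\tau-\delta\}}-\mathbf 1_{\{s\le\tau+c\}}\big)\mass\phi+\ee\,\mathbf 1_{\{s>\tau-\delta\}} .
\]
Fatou's lemma now yields
\[
\limsup_{T\to\infty}\big(I(m\wedge w)-I((r+c)\wedge w)\big)\le-(\delta+c)\mass\phi+\ee(|\sigma|+\delta).
\]
Averaging over $c_0,c_1$ gives $\Delta(m,r)\le-\delta(\kappa-\ee)+\ee(|\sigma|+\delta)$. This is negative for small $\ee$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}
The point $M_\al(x,y)$ satisfies \eqref{eq:straight}, by \eqref{eq:bus} with $x'=y'=w$. Conversely, assume that $m$ satisfies \eqref{eq:straight}.

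Suppose first that $p=1$. By \eqref{eq:d} and Lemma~\ref{lem:order}(3), for every $z\in\Lambda$,
\[
d(z,o\pm c)-c\vol\longrightarrow\mp I(z)\qquad\text{as }c\to+\infty .
\]
Testing \eqref{eq:straight} on $w=o\pm c$ therefore gives $I(m)=(1-\al)I(x)+\al I(y)$. By \eqref{eq:d}, inequality \eqref{eq:straight} then becomes
\[
I(m\wedge w)\ge(1-\al)I(x\wedge w)+\al I(y\wedge w)\qquad\text{for all }w\in\Lambda .
\]
Fix $\sigma$ and let $r_\sigma$ be as in \eqref{eq:r}. We have $x\ge r_\sigma+c_0$ and $y\ge r_\sigma+c_1$. So $\Delta(m,r_\sigma)\ge0$, where the infimum runs over $w\in\Lambda$. If $\Lambda=\cR^1_\cI$, then $r_\sigma$ is approximable. In all three cases, Propositions~\ref{prop:sepE} and \ref{prop:sepR} show that $m\ge r_\sigma$. As $\sigma$ is arbitrary, Corollary~\ref{cor:lub} gives $m\ge M_\al(x,y)$. The two have the same energy, so they are equal.

Now let $p>1$. We may assume that $x\ne y$. Taking $w=x$ and $w=y$ gives $d(m,x)\le\al\,d(x,y)$ and $d(m,y)\le(1-\al)\,d(x,y)$. We use the following form of uniform convexity in $\E^p$, from \cite[Corollary 8.5]{Gup25}. If these two inequalities hold with $\al+\ee$ and $1-\al+\ee$ in place of $\al$ and $1-\al$, for a small $\ee>0$, then
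\[
d_p(m,M_\al(x,y))\le C\ee^{1/\max(2,p)}\,d_p(x,y).
\]
This settles the case of potentials. For rays we apply it at time $T$, which gives $d_p(m_T,M_\al(x_T,y_T))=o(T)$. By \eqref{eq:bus},
\[
d_p(m_t,\gamma_t^T)\le\frac tT\,d_p(m_T,M_\al(x_T,y_T))\longrightarrow0,
\]
and \eqref{eq:chord} gives $m=M_\al(x,y)$. \qed

\end{document}
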